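\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathsf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Stable small-amplitude Turing patterns are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a supercritical Turing bifurcation of a general system of reaction-diffusion equations in one space dimension, we show that every small linearly stable steady state is one of the classical periodic rolls. This holds on the line and on all large circles, in a parameter range independent of the size of the domain. No variational structure is assumed, and the steady state may a priori be quasiperiodic, spatially chaotic, or contain any number of defects. As a consequence, for the Swift--Hohenberg equation and a FitzHugh--Nagumo system near onset, on circles of arbitrarily large length, the solution converges to a roll for almost every initial datum of any size. The proof combines a blow-up analysis at the Eckhaus boundary with a scale-by-scale estimate of the Evans function.
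\end{abstract}

\section{Introduction}

In this paper we prove a converse to the stability theory of periodic reaction-diffusion waves. By work of Schneider \cite{S}, Johnson--Zumbrun \cite{JZ} and Jung \cite{J}, a periodic wave with diffusively stable spectrum is nonlinearly stable, and its small perturbations are understood pointwise. This explains why a periodic pattern persists. To explain why the pattern that forms is periodic, one must also know that nothing else is stable. We prove this for steady states at the onset of Turing's instability \cite{T}.

Consider
\be\label{pde}
u_t=P(\partial_x^2)u+f(u,\mu),\qquad u\in\RR^n,\qquad x\in\RR\ \text{ or }\ x\in\RR/L\ZZ,
\ee
where $f$ is smooth, $f(0,\mu)=0$, and $P(\partial_x^2)=\sum_{l=1}^mP_l\partial_x^{2l}$ has constant real matrix coefficients with $(-1)^{m+1}P_m$ positive definite. Reaction-diffusion systems are the case $m=1$. In terms of the symbol $S(k,\mu)=P(-k^2)+d_uf(0,\mu)$, the usual conditions for a \emph{supercritical Turing bifurcation} are:
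\smallskip

(T1) For real $k$ the spectrum of $S(k,0)$ lies in $\Re\lambda<0$, except for a simple eigenvalue $0$ at $k=\pm k_c$, where $k_c>0$.

(T2) The continuation $\lambda(k,\mu)$ of this eigenvalue has $\alpha:=\lambda_\mu(k_c,0)>0$ and $d:=-\frac12\lambda_{kk}(k_c,0)>0$.

(T3) The Landau coefficient $\gamma$ in the amplitude equation $A_t=dA_{xx}+\alpha\mu A-\gamma|A|^2A$ is positive.
\smallskip

Put $\eps=(\alpha\mu/d)^{1/2}$. For small $\mu>0$ there is a family of even periodic steady states $\bar u_k$ with wave number $k=k_c+\eps q+O(\eps^2)$ and amplitude proportional, at leading order, to $\eps\sqrt{1-q^2}$. We need them only for $q^2\le\frac12$, and call them and their translates \emph{rolls}. The \emph{Eckhaus band} is the interval $[k_-,k_+]$, with $k_\pm=k_c\pm\eps/\sqrt3+O(\eps^2)$, at whose ends the phase diffusion coefficient changes sign. These objects are constructed in Section \ref{reduced}. For the diffusive stability of rolls in the band, see \cite{CE,S,SZJV,WZ}.

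Rolls are a very small part of the set of small steady states. That set contains quasiperiodic solutions and solutions homoclinic to rolls \cite{IMD,IL,IP}. It is governed by a four-dimensional reversible ODE which in general is not integrable and has no conserved quantity, so that a list of its elements is out of reach.

The linearization about a steady state $u$ is $\cL=P(\partial_x^2)+d_uf(u(x),\mu)$. We call $u$ \emph{stable on the circle} if $\cL$ has no $L$-periodic eigenvalue with positive real part, and \emph{stable on the line} if $e^{t\cL}$ is bounded on $L^2(\RR)$ uniformly in $t\ge0$. For diffusively stable periodic reaction-diffusion waves, the latter property follows from the bounds of \cite{JZ,J}.

\subsection{Main result}

\begin{theorem}\label{main1}
Assume (T1)--(T3). There are $\mu_0,\delta_0,C>0$ such that the following holds for $0<\mu\le\mu_0$ and every steady state $u$ of \eqref{pde} with $|u|_{L^\infty}\le\delta_0$.

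(a) If $u$ is stable on the line, then $u$ is a roll with $k\in[k_-,k_+]$.

(b) If $L\ge C/\sqrt\mu$ and $u$ is stable on $\RR/L\ZZ$, then $u$ is a roll with
\be\label{band}
\operatorname{dist}(k,[k_-,k_+])\le \frac{C}{\sqrt\mu\,L^2}.
\ee
\end{theorem}

When \eqref{pde} has a Lyapunov functional, this determines the behavior of typical solutions. We carry this out for the Swift--Hohenberg equation
\be\label{SH}
u_t=-(1+\partial_x^2)^2u+\mu u-u^3
\ee
and for the activator-inhibitor system of FitzHugh--Nagumo type
\be\label{FHN}
u_t=d_0u_{xx}+(a_0+\mu)u-u^3-v,\qquad v_t=v_{xx}+b_0u-c_0v,
\ee
where $c_0>0$, $0<d_0c_0^2<b_0<c_0^2$, and $a_0=2\sqrt{b_0d_0}-d_0c_0$ is the Turing threshold.

\begin{theorem}\label{main2}
For each of \eqref{SH} and \eqref{FHN} there are $\mu_0,C>0$ with the following property. Let $0<\mu\le\mu_0$ and $L\ge C/\sqrt\mu$. Then for every initial datum in $H^m(\RR/L\ZZ)$ outside a countable union of $C^1$ submanifolds of positive codimension, the solution converges as $t\to\infty$ to a roll satisfying \eqref{band}. The exceptional set is meagre, and is null for every nondegenerate Gaussian measure.
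\end{theorem}

\begin{remark}\label{minimizers}
The point of both theorems is that $\mu_0$ does not depend on $L$. For \eqref{SH} on the line, $\cL$ is self-adjoint and all bounded steady states are small (Lemma \ref{small}). Thus near onset every bounded critical point of the Swift--Hohenberg energy on $\RR$ with nonnegative second variation is a roll. Some restriction on the parameters is to be expected, since bistable media can support stable spatial chaos \cite{CER}.
\end{remark}

\subsection{Discussion and open problems}

For the Ginzburg--Landau equation, whose steady equation is integrable, the instability of steady states other than plane waves goes back to Kramer--Zimmermann \cite{KZ}, Bridges--Rowlands \cite{BR} and Doelman--Gardner--Jones \cite{DGJ}; see \cite{TB} for finite domains. For \eqref{pde}, the first stage of the instability on a fixed domain is described in \cite{GH}, and attractors are compared with that of the amplitude equation in \cite{MS}. Such approximations do not give exact periodicity when $\eps L$ is unbounded. We know of no earlier classification of the stable states, or convergence theorem, that is uniform in $L$.

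There are two obstacles to passing from the amplitude equation to \eqref{pde}. First, the growth rates of nonperiodic states tend to zero at the Eckhaus boundary, so that they can be smaller than any approximation error. We therefore blow up a second time about the exact marginal roll. This attaches to each point of a steady state a scale $\sigma$, and the local growth rate, if there is one, is of order $\eps^2\sigma^4$.

Second, $\cL$ is only approximately self-adjoint, so local instability does not by itself produce unstable spectrum. Indeed, a self-adjoint operator with spectrum $[0,1]$ is a norm limit of nilpotent operators \cite{Hr}. Moreover, with no conserved quantity, $\sigma$ may drift through arbitrarily many scales along one steady state. We select a scale at which unstable places are comparatively numerous, and show that they force the logarithm of the Evans function to have nonzero Laplacian in the right half-plane. The use of subharmonicity is modeled on the proof of the Thouless formula in \cite{CS}. The passage between scales is in the spirit of Matsaev's theorem on Volterra operators \cite{GK}, and \eqref{overlap} below is a form of the avalanche principle of \cite{GS}.

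We do not prove convergence for systems without a Lyapunov functional, where time-dependent attractors would have to be excluded. Convergence from random data on the whole line also remains open. Finally, we do not know whether spectral stability alone suffices in Theorem \ref{main1}(a).

\section{The reduced equations}\label{reduced}

We prove Theorem \ref{main1} by contradiction. If it fails, there is a sequence of stable steady states with $\mu\to0$ and $|u|_{L^\infty}\to0$, all on the line or all on circles with $\ell:=\eps L\to\infty$, such that
\be\label{bad}
\begin{gathered}
u\text{ is not a roll with }k\in[k_-,k_+];\\
\text{on circles, if }u\text{ is a roll, then }\eps L^2\operatorname{dist}(k,[k_-,k_+])\to\infty .
\end{gathered}
\ee
We fix this sequence until the end of Section \ref{zeros}, index it by $\eps$, and pass freely to subsequences. The symbol $o(1)$ refers to this limit. Constants are independent of $\eps$ and of the spatial point, and $A\approx B$ means $C^{-1}B\le A\le CB$.

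\subsection{Center manifold reduction}

Put $X=\eps x$, $\kappa=k_c/\eps$ and $\lambda=d\eps^2\Lambda$, with $\Lambda$ in a disc of any fixed radius. Identify $\CC^2$ with $\RR^4$, and write $\mathsf i$ for the real matrix of multiplication by $i$. Fix a large integer $r$.

\begin{lemma}\label{cm}
The steady state $u$ corresponds to a solution $Z=(a,b)\in\RR^4$, bounded independently of $\eps$, of
\be\label{red}
Z'=\kappa\mathsf iZ+F(Z)+\eps F_1(Z),\qquad F(a,b)=\big(b,(|a|^2-1)a\big).
\ee
This equation is reversible under $(a,b)\mapsto(\bar a,-\bar b)$. The eigenvalue equation $\lambda v=\cL v$, written as a first-order system, is the direct sum of a uniformly hyperbolic system and
\be\label{lin}
V'=\big(\kappa\mathsf i+dF(Z)+\eps\,dF_1(Z)+\Lambda\mathsf N+\eps\Lambda\mathsf N_1(Z,\Lambda)\big)V,\qquad \mathsf N(V_1,V_2)=(0,V_1),
\ee
where $V=(V_1,V_2)\in\RR^4\otimes\CC$. Here $F_1$ and $\mathsf N_1$ are bounded in $C^r$ on bounded sets, uniformly in $\eps$, and $\mathsf N_1$ is holomorphic in $\Lambda$ and real for real $\Lambda$.
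\end{lemma}

\begin{proof}
By (T1) and (T2), the only imaginary eigenvalues of the steady ODE at $u=0$, $\mu=0$ are $\pm ik_c$, each with one Jordan block of size two. The center manifold and normal form theorems for this resonance (\cite{IMD,IP}, \cite[\S4.3.3]{HI}) say that all small bounded solutions lie on a four-dimensional invariant manifold on which, in coordinates respecting the reversibility,
\[
\begin{aligned}
A_x&=ik_cA+B+ipA+O(\varrho^4),\\
B_x&=ik_cB+ipB+(|A|^2-\eps^2+c\Im\bar AB)A+O(\varrho^4).
\end{aligned}
\]
Here $\varrho=|A|+|B|+\eps$, $p$ is a real linear function of $\mu$, $|A|^2$ and $\Im\bar AB$, and (T3) has been used to normalize the cubic coefficient. Setting $A=\eps a$, $B=\eps^2b$ gives \eqref{red}.

Let $\eps'=\max(\eps,\sup|A|,\sup|B|^{1/2})$. If $\eps/\eps'\to0$, scaling with $\eps'$ instead and removing the rotation yields in the limit a nonzero bounded solution of $a''=|a|^2a$. This is impossible, since $(|a|^2)''=2|a'|^2+2|a|^4$. Hence $Z$ is bounded.

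The first-order eigenvalue system is a small perturbation of one with constant coefficients, so it splits into a center and a hyperbolic bundle. The center bundle is the graph of a linear map depending on $(A,B,\mu,\lambda)$. This map is smooth, and is holomorphic in $\lambda$, being a uniform limit of holomorphic Lyapunov--Perron iterates. At $\lambda=0$ the bundle is tangent to the center manifold, so the reduced system is the variational equation plus a term $\lambda(\mathsf N_0+O(\eps))$ with $\mathsf N_0$ constant. A constant change of variables $I+\lambda\mathsf C$ removes the part of $\mathsf N_0$ that does not commute with $\mathsf i$. After scaling, only the entry of $\mathsf N_0$ taking the $A$-component to the $B$-component contributes at order one. It equals $1/d$, by the dispersion relation $\lambda=-d(k-k_c)^2+\cdots$. This gives \eqref{lin}.
\end{proof}

For an interval $I$, let $T_I(\Lambda)$ be the solution operator of \eqref{lin} from its left to its right end. Stability enters only through the following two facts.
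\smallskip

(S1) On the circle, the Evans function $\det(T_{[0,\ell]}(\Lambda)-I)$ has no zero with $\Re\Lambda>0$.

(S2) On the line, \eqref{lin} has an exponential dichotomy for $\Re\Lambda>0$. Its projection $\Pi(X,\Lambda)$ is holomorphic in $\Lambda$, and $|\Pi(X,\Lambda)|\le C_u/\Re\Lambda$, where $C_u$ may depend on $u$ and $\eps$ but not on $X$.
\smallskip

For (S2), note that $\|(\lambda-\cL)^{-1}\|\le C_u/\Re\lambda$, and that invertibility of $\lambda-\cL$ is equivalent to a dichotomy on $\RR$ \cite{P}. The projections of a vector are, up to sign, the one-sided values of the $L^2$ solution having that vector as its jump. This solution is a cut-off local solution plus the resolvent applied to a compactly supported function, which gives both holomorphy and the bound.

\subsection{The return map}

In a rotating frame, the limit of \eqref{red} is
\be\label{GL}
a''+a-|a|^2a=0 .
\ee
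It has the plane waves $\sqrt{1-q^2}\,e^{iqX}$ and the first integral $J=\Im\bar aa'$. Near the plane waves with $q^2\le\frac12$, write $a=\rho e^{i\vartheta}$, $b=(\rho_1+iJ/\rho)e^{i\vartheta}$ and $y=(\rho,\rho_1,J)$. Then \eqref{red} becomes
\[
\vartheta'=\kappa+J/\rho^2+O(\eps),\qquad y'=Y^0(y)+O(\eps),\qquad Y^0=(\rho_1,\ J^2\rho^{-3}-\rho+\rho^3,\ 0).
\]
With $h=2\pi/\kappa$, the return map to $\vartheta=0$ is $y\mapsto y+hY(y)$, where $Y=Y^0+O(\eps)$ in $C^r$. The return time is $h-h\kappa^{-1}(J/\rho^2+O(\eps))$. We write $y(X)$ for the last crossing of the section before $X$.

On the section, decompose $V$ as $\varphi\kappa^{-1}$ times the vector field plus a vector $\eta$ tangent to the section. Then the solution operator of \eqref{lin} over one turn is
\be\label{turn}
(\varphi,\eta)\mapsto(\varphi,\eta)+h\big(g(y)\eta,\ dY(y)\eta\big)+h\Lambda\,\mathcal N(y,\Lambda)(\varphi,\eta),
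\ee
where $g=d(J/\rho^2)+O(\eps)$ and $\mathcal N$ is, up to $O(\eps)$, the matrix $\mathsf N$ in polar coordinates. At a plane wave and $\eps=0$, the squares $\zeta$ of the spatial exponents solve
\be\label{char}
\zeta^2-(2-6q^2+2\Lambda)\zeta+\Lambda(2-2q^2+\Lambda)=0 .
\ee

By reversibility, an orbit with $\rho_1=0$ at both $\vartheta=0$ and $\vartheta=\pi$ is closed and even. This is one scalar equation $J^2\rho^{-3}-\rho+\rho^3=O(\eps)$, whose gradient in $(\rho,J)$ does not vanish. Its solutions form a curve $C^r$-close to the curve of plane waves. These are the rolls. Since the first two components of $Y$ have independent gradients, $Y$ has no other zeros nearby.

At a roll, reversibility shows that $I+h\,dY$ has eigenvalues $1$ and $e^{\pm h\nu}$. Here $\nu^2=2-6q^2+O(\eps)$ in $C^1$ along the curve, so $\nu^2$ has two simple zeros. These are the \emph{marginal} rolls, with wave numbers $k_\pm$. The rolls between them have $\nu>0$ and are called \emph{hyperbolic}.

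\subsection{The marginal rolls}

At a marginal roll $dY$ is nilpotent of rank two. Choose a chart $w=(w_0,w_1,w_2)$ centered there, converging in $C^r$ as $\eps\to0$, in which the rolls form the $w_0$-axis and $dY(0)w=(w_1,w_2,0)$. We still write the return map as $w+hY(w)$. Put
\[
[w]=|w_0|^{1/2}+|w_1|^{1/3}+|w_2|^{1/4}.
\]
Since $Y$ vanishes on the axis,
\be\label{normal}
Y(w)=\big(w_1+O([w]^5),\ w_2+O([w]^5),\ -cw_0w_1+O([w]^6)\big).
\ee
On the axis $\nu^2=-cw_0+O(w_0^2)$, so $c$ is bounded away from zero. We multiply $w$ by a constant to make $c=2$, and $\varphi$ by a constant to make $g(0)(1,0,0)=1$.

For $s\to0$, substitute
\be\label{scaling}
w=(s^2W_0,s^3W_1,s^4W_2),\qquad \eta=(s\varphi_1,s^2\varphi_2,s^3\varphi_3),\qquad \Lambda=s^4z .
\ee
The return map and \eqref{turn} become Euler schemes with step $hs$. Their right-hand sides converge, with derivatives, to those of the first-order forms of
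\be\label{E}
W'''+2WW'=0,\qquad z\varphi=H_W\varphi:=-\tfrac34\big(\varphi''''+2(W\varphi')'\big).
\ee
For the terms without $\Lambda$ this follows from \eqref{normal}. Of the matrix $\mathcal N$, only the entry taking $\varphi$ to $\varphi_3$ survives. Its limit is $-\frac43$, by \eqref{char} with $q^2=\frac13$.

\section{The limiting problems}

The linearization of \eqref{GL} is the self-adjoint operator
\[
H_av=v''+(1-|a|^2)v-2(a\cdot v)a,\qquad v\in\RR^2 .
\]

\begin{lemma}\label{unstable}
(a) Let $a$ be a bounded solution of \eqref{GL}. If $a$ is a plane wave with $q^2\le\frac13$, then $H_a\le0$. Otherwise $H_a$ has positive spectrum. Moreover $K:=1-\frac{27}4J^2\ge0$, with equality only for the plane waves with $q^2=\frac13$.

(b) Let $W$ be a bounded solution of the first equation in \eqref{E}. If $W$ is a nonpositive constant, then $H_W\le0$. Otherwise $H_W$ has positive spectrum. If $W$ is periodic and nonconstant, then $H_W$ has a positive eigenvalue with eigenfunction of the same period.
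\end{lemma}

\begin{proof}
(a) The maximum principle gives $|a|\le1$. If $J=0$, then $a$ stays on a line through $0$, and on the perpendicular component $H_a$ acts as $\partial^2+1-|a|^2$. In one dimension this has positive spectrum unless $|a|\equiv1$, and in that case $H_a\le0$.

Let $J\ne0$. Then $\rho=|a|$ is bounded below and $\rho^3\rho''=J^2-\rho^4(1-\rho^2)$. If $J^2\ge\frac4{27}$, then $\rho$ is convex, hence constant, which proves the assertion on $K$. The equation for $\rho$ has at most one saddle, so a nonconstant $\rho$ is periodic or homoclinic. For $v=(\beta+i\varphi)a$,
\be\label{form}
-\langle H_av,v\rangle=\int\rho^2\beta'^2+\rho^2\psi^2+(2\rho^4-4J^2\rho^{-2})\beta^2,\qquad\psi=\varphi'+2J\rho^{-2}\beta .
\ee
For compactly supported $\beta$, the middle term can be made arbitrarily small by the choice of a compactly supported $\varphi$. So it suffices to consider the Sturm--Liouville form given by the other two terms. At a plane wave its potential is $2\rho^2(1-3q^2)$. Otherwise $\rho'/\rho$ solves its Euler equation and changes sign. Restricting $\rho'/\rho$ to a nodal interval gives an $H^1$ function on which the form vanishes and which is not a solution. The form therefore takes negative values.

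(b) For constant $W$ the symbol is $\frac34k^2(2W-k^2)$. A nonconstant bounded solution of $W''+W^2=\text{const}$ is periodic or homoclinic. Differentiating gives $H_WW'=\frac32(W'^2)'\ne0$, while $\langle H_WW',W'\rangle=0$, the integral being taken over a period or over $\RR$. This is impossible if $H_W\le0$ there. A periodic eigenvalue belongs to the spectrum on $\RR$.
\end{proof}

\subsection{The local scale}

Let $K_0(w)$ be the function $K$ written in the limiting chart at a marginal roll. It is a first integral of the limit of \eqref{normal}, has nonzero gradient, and is nonnegative on the axis. Hence
\[
K_0(w)=c_*(w_2+w_0^2)+O([w]^5),\qquad c_*>0 .
\]
Fix a small $\sigma_1>0$. Along our orbit, put $K(X)=K_0(w(X))$ if $w(X)$ is defined and $[w(X)]\le\sigma_1$; we then say that $X$ is \emph{in a chart}. Otherwise put $K(X)=1-\frac{27}4J(X)^2$. Where both expressions make sense they differ by $o(1)$.

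\begin{lemma}\label{scale}
For small $\eps$, we have $K\approx[w]^4>0$ in the charts and $K\approx1$ elsewhere. The function $\sigma=K^{1/4}\in(0,1]$ satisfies, for each fixed $R$,
\be\label{slow}
\sigma(X')=(1+o(1))\sigma(X)\qquad\text{for }|X'-X|\le R/\sigma(X).
\ee
\end{lemma}

\begin{proof}
Translates of the orbit converge, in a rotating frame, to bounded solutions of \eqref{GL}. So the assertions hold outside any fixed neighborhood of the marginal rolls, by Lemma \ref{unstable}(a). In the charts $w\ne0$ by \eqref{bad}. The field $Y$ differs from its limit by $o(1)[w]^5$, and $|Y|\le C[w]^3$. Therefore
\be\label{drift}
|K_0(w+hY(w))-K_0(w)|\le o(1)\,h[w]^5 .
\ee
It remains to prove $K_0\ge c[w]^4$, for then \eqref{drift} gives \eqref{slow}.

The equation $W''+W^2=c$ has no bounded solution for $c<0$, only zero for $c=0$, and a compact set of them for $c=1$. By scaling and compactness there are $c_1,R>0$ such that every solution with $[W]=1$ and $c_*(W_2+W_0^2)\le2c_1$ at one point reaches $[W]=3$ within distance $R$, on one side or the other.

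Suppose that $[w]\le\sigma_1$ and $K_0\le c[w]^4$ at some point of the orbit, where $0<c\le c_1$ is fixed. If $\sigma_1$ is small, \eqref{scaling} and \eqref{drift} give another point at which $[w]$ is larger by a factor between $2$ and $4$, and at which $K_0\le c[w]^4$ again. Repeating this, we reach such a point with $\sigma_1\le[w]\le4\sigma_1$. There $K_0$ is bounded below, a contradiction if $c$ is small.
\end{proof}

For $0<s\le1$ we define the \emph{norm of scale $s$} on vectors $V$ at $X$. If $X$ is in a chart, transport $V$ to the last crossing by \eqref{lin} with $\Lambda=0$, and take the Euclidean norm of
\[
(\varphi,\ \eta_0/t,\ \eta_1/t^2,\ \eta_2/t^3),\qquad t=\max(s,\sigma(X)).
\]
Otherwise take $|V|$. The norms of scales $s'<s$ differ by a factor at most $(s/s')^3$. Let $\cD=\{V_1=0\}$ be the \emph{Dirichlet plane}.

\begin{lemma}\label{models}
Choose points $X_0$ and scales $s$, depending on $\eps$, with $\sigma(X_0)=O(s)$. Put $\xi=s(X-X_0)$ and $\Lambda=s^4z$. Along a subsequence, and in frames equivalent to the norms of scale $s$, the solution operator of \eqref{lin} converges locally uniformly in $(\xi,z)$ to that of $z\varphi=H\varphi$. Here $H=s^{-4}H_a$ if $s$ has a positive limit, and $H=H_W$ if $s\to0$, with $a$ or $W$ bounded. The plane $\cD$ converges to the Dirichlet boundary condition for $H$. There is a constant $C_0>4$ such that $H\le C_0/4$ whenever $\sigma(X_0)\le2s$.
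\end{lemma}

We call $H$ a \emph{model} at $X_0$ and scale $s$.

\begin{proof}
If $s$ has a positive limit, use the rotating frame in Lemma \ref{cm}. If $s\to0$, then $[w]=O(s)$ on bounded $\xi$-intervals by Lemma \ref{scale}, and the Euler schemes converge. The plane $\cD$ is transversal to the $(\varphi,\eta_0)$-plane, because $\rho$ varies along the curve of rolls at a marginal roll. So it converges under \eqref{scaling} to $\{\varphi=\varphi'=0\}$.

The upper bound is clear for $H_W$. Since $H_a\le1$, it remains to show $H_a\le C\sigma^4$ for small $\sigma$. In \eqref{form} the potential is then $O(\sigma^2)$. Multiplying the definition of $\psi$ by $\beta$ and integrating gives $\|\beta\|^2\le C(\|\psi\|^2+\|\beta'\|\|\varphi\|)$. Hence \eqref{form} is at least $-C\sigma^4\|\varphi\|^2$.
\end{proof}

\subsection{Active points and cells}

Near a hyperbolic roll with exponent $\nu$, measure distances in the coordinates \eqref{scaling} with $s=\nu$ if $\nu$ is small, and in the coordinates $y$ otherwise. Fix a small $\delta>0$. Call $X$ \emph{passive} if $y(X)$ is defined and lies within distance $\delta$ of a hyperbolic roll, and \emph{active} otherwise.

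\begin{lemma}\label{active}
(a) If every point of an interval $I$ is passive, there is one hyperbolic roll, with $\nu\approx\sigma$, from which $y(X)$ has distance at most $Ce^{-c\nu\operatorname{dist}(X,\partial I)}$ for $X\in I$.

(b) There are $R_0,z_*>0$ such that every model at active points $X_0$ and scale $\sigma(X_0)$ has a Dirichlet eigenvalue larger than $z_*$ on $[-R_0,R_0]$.
\end{lemma}

\begin{proof}
(a) In the coordinates just described, the return map is the identity plus $h\nu$ times a field that is uniformly bounded in $C^2$, vanishes on a curve, and has transverse eigenvalues near $\pm1$. Take coordinates $p_0$ along the curve and $p=(p_+,p_-)$ along the transverse eigenvectors. In one step $p_\pm$ changes by $h\nu(\pm p_\pm+O(\delta|p|))$, and $p_0$ by $O(h\nu|p|)$, as long as $p_0=O(\delta)$. Solving for $p_-$ forward and for $p_+$ backward gives $|p|\le C\delta e^{-c\nu\operatorname{dist}(X,\partial I)}$. Summing the changes of $p_0$ shows that it stays $O(\delta)$, and that it differs from a constant by a quantity obeying the same bound.

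(b) The limiting solution is not a hyperbolic plane wave or a negative constant, since $X_0$ is active. It is not a marginal plane wave or $W=0$, by Lemma \ref{scale}. By Lemma \ref{unstable}, each such model has a positive Dirichlet eigenvalue on some interval. These models form a compact family under local convergence of solution operators, by a diagonal argument. Dirichlet eigenvalues are real, and persist under this convergence by Hurwitz's theorem. Hence $R_0$ and $z_*$ can be chosen uniformly.
\end{proof}

By (a) and \eqref{bad}, active points exist. Choose a maximal set of them with mutual distances at least $1$ in the metric $\sigma\,dX$, and call its elements \emph{nodes}. The nodes cut the line or circle into \emph{cells}; on the line, up to two cells may be unbounded. A cell is passive except within $\sigma$-distance $1$ of its ends. By (a) and \eqref{slow},
\be\label{cellscale}
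\sigma\text{ is constant on each cell up to a factor }1+o(1),\text{ however long the cell is.}
\ee
We assign to each cell $Q$ the value $\sigma_Q$ of $\sigma$ at one of its nodes.

\section{Bounds on the solution operator}

Let $\TT_I$ be the action of $T_I$ on the full exterior algebra of $\CC^4$. Its norm $\|\TT_I\|_s$ is taken with the norms of scale $s$ at the two ends, and we omit $s$ when it is fixed. The function $\log\|\TT_I\|$ is subharmonic in $\Lambda$ and subadditive in $I$.

Let $\mathsf d$ be a unit $2$-vector spanning $\cD$ at the left end of $I$, and $\mathsf d^*$ a unit $2$-form with kernel $\cD$ at the right end. The \emph{Dirichlet determinant}
\[
e_I(\Lambda)=\langle\mathsf d^*,\TT_I(\Lambda)\mathsf d\rangle
\]
is holomorphic, and $|e_I|\le\|\TT_I\|$. We write $|I|$ for $s$ times the length of $I$, and consider only intervals with $|I|\ge\frac14$. A point $X$ is \emph{$R$-quiet} if $\sigma(X)\le s/R$, or if no active point lies within distance $R/\sigma(X)$ of it.

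\begin{lemma}\label{dich}
Let $\cK\subset\CC\setminus(-\infty,0]$ be compact. There is $R_1$ such that the following holds for small $\eps$, with constants depending only on $\cK$. Suppose that $\sigma\le2s$ on $I$, and that either $\cK\cap\RR=\emptyset$ or every point of $I$ is $R_1$-quiet. Then for $\Lambda\in s^4\cK$, equation \eqref{lin} has an exponential dichotomy on $I$, uniform at scale $s$, with two-dimensional stable and unstable spaces, and
\be\label{add}
|e_I|\approx\|\TT_I\|,\qquad \|\TT_I\|\approx\|\TT_{I'}\|\,\|\TT_{I''}\|
\ee
for every division of $I$ into two intervals $I',I''$. If $I$ is divided into three consecutive intervals $I_-,I_0,I_+$, then
\be\label{overlap}
e_I\,e_{I_0}=e_{I_-\cup I_0}\,e_{I_0\cup I_+}\big(1+O(e^{-c|I_0|})\big).
\ee
\end{lemma}

\begin{proof}
Divide $I$ into steps of scaled length between $\frac14$ and $1$, with solution operators $T_l$. Consider $V_{l+1}-T_lV_l=g_l$, with the two end values prescribed modulo $\cD$. We claim that $\max|V_l|$ is bounded by a constant times the maximum of the data.

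If not, take a sequence of counterexamples, with $R_1\to\infty$ in the quiet case. Normalize at a point where the maximum is attained, and apply Lemma \ref{models} there. We obtain a nonzero bounded solution of $z\varphi=H\varphi$, with $z\in\cK$, on the line, a half-line or an interval, with Dirichlet conditions at the finite ends. Cutting it off shows that $z$ lies in the spectrum of this self-adjoint problem. That is impossible if $z\notin\RR$. In the quiet case the limiting solution is a plane wave with $q^2\le\frac13$ or a nonpositive constant, by Lemma \ref{active}(a). Then $H\le0$, again a contradiction.

The estimate survives conjugation by the weights $e^{c|l-l_0|}$ for small $c$. So the boundary value problem is uniquely solvable and its Green function decays exponentially. This is a dichotomy whose unstable plane is the image of $\cD$ from the left end, and whose stable plane is the image of $\cD$ from the right end. Consequently
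\be\label{rankone}
\TT_I=e_I\big(\omega_I\otimes\omega_I^*+O(e^{-c|I|})\big),
\ee
where $\omega_I=\TT_I\mathsf d/e_I$ and $\omega_I^*=\mathsf d^*\TT_I/e_I$ have size comparable to $1$. Uniform transversality of the two planes at an interior point says that $|\langle\omega^*_{I''},\omega_{I'}\rangle|\approx1$. This proves \eqref{add}. Inserting \eqref{rankone} for $I_0$ in $e_I=\langle\mathsf d^*,\TT_{I_+}\TT_{I_0}\TT_{I_-}\mathsf d\rangle$ gives \eqref{overlap}.
\end{proof}

Lemma \ref{dich} says nothing when $|\Lambda|\ll\sigma^4$. In that range the following cruder bounds are enough.

\begin{lemma}\label{cell}
Let $\Re\Lambda>0$ and $|\Lambda|\le2C_0$.

(a) At a hyperbolic or marginal roll, the matrix \eqref{turn} has two eigenvalues inside and two outside the unit circle. Its stable and unstable projections are bounded by $C(t^4/|\Lambda|)^C$ in the norm of scale $t=\min(1,\max(\nu,|\Lambda|^{1/4}))$.

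(b) Let $Q$ be a bounded cell or a bounded subinterval of a cell. There is a harmonic function $h_Q$ such that, for $|\Lambda|\le2C_0\sigma_Q^4$,
\[
\big|\log\|\TT_Q(\Lambda)\|_{\sigma_Q}-h_Q(\Lambda)\big|\le C\log\big(2+\sigma_Q^4/|\Lambda|\big).
\]
\end{lemma}

\begin{proof}
(a) Since the roll is even, the eigenvalues form two reciprocal pairs $m_1^{\pm1},m_2^{\pm1}$. We claim that
\be\label{gap}
\big|\log|m_i|\big|\ge c\,ht\,\gamma_0,\qquad\gamma_0:=|\Lambda|^{1/2}/t^2 .
\ee
If $\gamma_0$ is bounded below, this follows from Lemma \ref{models}, since the models have $H\le0$. Otherwise $z=\Lambda/\nu^4$ is small. The numbers $(m_i+m_i^{-1}-2)/(h\nu)^2$ are the roots of $\zeta^2-p_1(z)\zeta+zp_2(z)$, where $p_1,p_2$ are holomorphic. The factor $z$ is exact, because at $z=0$ one pair equals $1$. By \eqref{char} and \eqref{E},
\[
p_1=1+2\nu^2z+o(1),\qquad p_2=2-2q^2+\nu^4z+o(1)
\]
uniformly for $|z|\le1$ and over the rolls. So one root is near $1$ and the other is $z(2-2q^2+o(1)+O(z))$. This gives \eqref{gap}. The solution operator over $\lceil1/(ht)\rceil$ turns is bounded and has spectral gap $c\gamma_0$. Cramer's rule and contour integration bound its projections by $C\gamma_0^{-C}$.

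(b) If $Q$ has bounded $\sigma$-length, take $h_Q=0$. Otherwise take the roll given by Lemma \ref{active}(a), and divide $Q$ into blocks of $\lceil1/(ht)\rceil$ turns. Let $\mathsf B$ be the action on the exterior algebra of one block of the roll. It has a simple dominant eigenvalue $m(\Lambda)$, holomorphic and nonzero. As in (a), $1\le\|(\mathsf B/m)^l\|\le C\gamma_0^{-C}$ for all $l\ge0$.

Discard $C'\log(2+1/\gamma_0)$ blocks at each end of $Q$. If $C'$ is large, the differences between the remaining blocks and $\mathsf B$ have sum less than a small multiple of $\gamma_0^{2C}$. The product of these $l$ blocks, divided by $m^l$, then differs from $(\mathsf B/m)^l$ by at most $\frac12$. The discarded blocks and their inverses are bounded. So we may take $h_Q$ to be the total number of blocks times $\log|m|$.
\end{proof}

\section{Zeros of the Evans function}\label{zeros}

Put $s_0=\sup\sigma$ and $s_i=2^{-i}s_0$. A cell has \emph{level} $i\ge0$ if $s_{i+1}<\sigma_Q\le s_i$. Let
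\[
\Sigma=\{\Lambda:\ |\arg\Lambda|<\pi/3,\ 0<|\Lambda|<C_0s_0^4\}.
\]

\subsection{The main estimate}

In the next proposition $I$ is a bounded interval made up of finitely many cells, the outer two possibly truncated, and $M_i$ is the number of these that have level $i$.

\begin{proposition}\label{key}
For each $C_1\ge1$ there is $\theta\in(0,1)$ for which the following situation is impossible. For each $\eps$ in the sequence there are an interval $I$, a level $j$, a number $E\ge1$, and a holomorphic function $D$ without zeros on $\Sigma$, such that
\begin{gather}
M_i\le2\theta^{j-i}M_j\quad\text{for all }i,\qquad E=o(\theta^jM_j),\label{H1}\\
\log|D(\Lambda)|\le\log\|\TT_I(\Lambda)\|_{s_p}+EC_1^l\quad\text{for }|\Lambda|\ge s_l^4,\ \ 0\le p\le l\le j+1/\eps,\label{H2}\\
\log|D(\Lambda)|\ge\log\|\TT_I(\Lambda)\|_{s_0}-E\quad\text{at }\Lambda=s_0^4e^{\pm i\pi/6}.\label{H3}
\end{gather}
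\end{proposition}

\begin{proof}
Write $M=M_j$, and note that $M\to\infty$.

\medskip
\textbf{Step 1. Descent through the scales.}
For each $p\ge0$ choose a threshold $t_p\in(1.1s_p,1.9s_p)$. Divide $I$ into the individual cells with $\sigma_Q>t_p$, called \emph{large pieces}, and the components of the remainder, called \emph{small pieces}. For $p=0$ the only piece is $I$. By \eqref{cellscale}, the scales of two adjacent cells are separated by only a fraction $o(1)$ of the possible thresholds. So we can choose $t_p$ such that the number of small pieces is at most $1+o(1)M_{p-1}$. Define
\[
\Phi_p(\Lambda)=\sum_{\text{pieces }Q}\log\|\TT_Q(\Lambda)\|_{s_p}-\log|D(\Lambda)| .
\]
By subadditivity and \eqref{H2},
\be\label{lower}
\Phi_p(\Lambda)\ge-EC_1^l\qquad\text{for }|\Lambda|\ge s_l^4 .
\ee

Let $p\le j$, $\Lambda_p=s_p^4e^{i\pi/6}$, and $B_p=EC_1^p+\sum_{i<p}(p-i)M_i$. Consider the region
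\[
s_{p+2}^4<|\Lambda|<2s_p^4,\qquad\pi/12<\arg\Lambda<\pi/4 .
\]
There $\Phi_p\ge-CB_p$, and $\Phi_p$ is within $CB_p$ of a harmonic function. The latter follows from Lemma \ref{cell}(b) for the large pieces, from \eqref{add} for the small ones, and from $D\ne0$. Harnack's inequality gives
\[
\Phi_p(\Lambda_{p+1})\le C\big(\Phi_p(\Lambda_p)^++B_p\big).
\]
The next partition is obtained by making at most $2(M_{p-1}+M_p)$ cuts in the small pieces. By \eqref{add},
\[
\Phi_{p+1}(\Lambda_{p+1})\le\Phi_p(\Lambda_{p+1})+C(1+M_{p-1}+M_p).
\]
Since $\Phi_0(\Lambda_0)\le E$ by \eqref{H3}, induction gives
\be\label{descent}
\Phi_p(\Lambda_p)\le C_2^pE+\sum_{i<p}C_2^{p-i}M_i ,
\ee
with $C_2\ge C_1$ independent of $\theta$. The same holds at $\bar\Lambda_p$.

We require $\theta\le1/(2C_2)$. Fix a large integer $\Theta$, and from now on put
\[
p=\max(0,j-\Theta),\qquad s=s_p,\qquad z=\Lambda/s^4 .
\]
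By \eqref{H1} and \eqref{descent}, there are $o(M)$ small pieces, and
\be\label{upper}
\Phi_p\le(C\theta^\Theta+o(1))M\qquad\text{at }z=e^{\pm i\pi/6}.
\ee

\medskip
\textbf{Step 2. Counting local instabilities.}
Let $\Gamma$ be the sum of $\log\|\TT_Q\|$ over the small pieces. Put
\[
z_1=16^{-\Theta-2}z_*,\qquad U=\{|\arg z|<\pi/3,\ z_1/2<|z|<C_0\}.
\]
We claim that there are harmonic functions $\Psi$ on $U$ such that $(\Gamma-\Psi)/M$ is bounded above and converges, in $L^1_{\rm loc}(U)$ and locally uniformly off $\RR$, to a subharmonic function $G$. This function is harmonic off $\RR$, and
\be\label{mass}
\Delta G\big([z_1,C_0/4]\big)\ge c_2:=\frac{\pi}{2R_0+3}.
\ee
In this step constants may depend on $\Theta$ and $\theta$. We use the following fact \cite[Theorem 4.1.9]{Ho}: a sequence of subharmonic functions on a domain which is bounded above, and bounded below at one point, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.

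Take $R_1$ from Lemma \ref{dich} with $\cK=\overline U$. Mark the ends of the small pieces, and the nodes in them with $\sigma\ge s/(2R_1)$. By \eqref{H1} there are $O(M)$ marked points. Every point of a small piece at scaled distance at least $2R_1^2$ from the marked points is $R_1$-quiet. Call the maximal intervals of such points \emph{quiet intervals}, discarding those with scaled length less than $1$. There are $O(M)$ quiet intervals, and the rest of the small pieces has total scaled length $O(M)$.

Let $\Psi$ be the sum of $\log|e_B|$ over the quiet intervals $B$. By Lemma \ref{dich}, $\Psi$ is harmonic on $U$, and $\Gamma-\Psi\le CM$ on $U$. On compact subsets of $U\setminus\RR$, \eqref{add} gives $|\Gamma-\Psi|\le CM$, and shows that $\Gamma$ is within $o(M)$ of the harmonic function $\sum\log|e_Q|$, summed over the small pieces. This proves the claim except for \eqref{mass}.

Fix a large integer $R$. Call a quiet interval \emph{long} if its scaled length exceeds $3R$. In each long quiet interval $B$, keep two \emph{margins} $B',B''$ of scaled length $R$ at the ends and delete the middle. What remains of the small pieces has total scaled length $O(RM)$. With $O(M/R)$ further cuts we divide it into intervals $A$ with $|A|\le2R^2$. Apply \eqref{overlap} at each margin and \eqref{add} at each further cut. On compact subsets of $U\setminus\RR$ this gives
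\be\label{GR}
\frac{\Gamma-\Psi}M=G_{\eps,R}+O(1/R)+o(1),
\ee
where
\[
M\,G_{\eps,R}:=\sum_A\log|e_A|-\sum_{B\text{ long}}\log|e_{B'}e_{B''}|-\sum_{B\text{ not long}}\log|e_B| .
\]
The last two sums are harmonic on all of $U$. So $G_{\eps,R}$ is subharmonic on $U$, and its Laplacian is $2\pi/M$ times the counting measure of the zeros of the $e_A$. Moreover $G_{\eps,R}\le C$ on $U$, with $C$ independent of $R$. Indeed, bound each $|e_A|$ by the product of the norms over its quiet parts and its other parts. By \eqref{add} the quiet parts cancel against the last two sums up to $O(M)$, and the other parts have total scaled length $O(M)$.

Around each node of level $j$ take a window of radius $R_0/\sigma$. At least $M/(2R_0+3)$ of these windows are disjoint. For large $R$, all but $O(M/R)+o(M)$ of them lie in one of the intervals $A$. These intervals have bounded scaled length, so each $e_A$ is uniformly close to the Dirichlet determinant of a model. By Lemma \ref{active}(b) and the min-max principle, this model has at least as many Dirichlet eigenvalues above $z_1$ as $A$ contains disjoint windows. All of them are at most $C_0/4$. By Hurwitz's theorem, the functions $e_A$ together have at least $M/(2(2R_0+3))$ zeros within distance $o(1)$ of $[z_1,C_0/4]$.

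Let $\eps\to0$ and then $R\to\infty$ along subsequences. By \eqref{GR} and the uniform upper bound, $G_{\eps,R}\to G$ in $L^1_{\rm loc}(U)$. The Laplacians converge weakly, which proves \eqref{mass}.

\medskip
\textbf{Step 3. Conclusion.}
Constants are again independent of $\Theta$ and $\theta$. In $\Phi_p$ replace the term of each large piece $Q$ by $h_Q$, and divide by $M$. By Lemma \ref{cell}(b) and \eqref{H1}, the resulting function $v_\eps$ satisfies
\[
|v_\eps-\Phi_p/M|\le\frac CM\sum_{i<p}(p-i+\Theta)M_i\le C\Theta\theta^\Theta\qquad\text{on }U .
\]
By \eqref{lower} and \eqref{upper},
\[
v_\eps\ge-C\Theta\theta^\Theta-o(1)\ \text{ on }U,\qquad v_\eps(e^{\pm i\pi/6})\le C\Theta\theta^\Theta+o(1).
\]
The difference $v_\eps-(\Gamma-\Psi)/M$ is harmonic on all of $U$, because $D$ has no zeros. It is bounded below, and bounded at one point, so it converges along a subsequence. Thus $v_\eps$ tends to a function $v$ with $\Delta v=\Delta G$.

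The function $\tilde v=v+C\Theta\theta^\Theta$ is nonnegative and harmonic in each half of $U\setminus\RR$, and is $O(\Theta\theta^\Theta)$ at $e^{\pm i\pi/6}$. The integral of a nonnegative harmonic function over a smooth bounded domain is at most a constant times its value at a fixed interior point. We apply this on each of $O(\Theta)$ dyadic parts of $U\setminus\RR$, joined by Harnack's inequality. Let $\chi\ge0$ be a cutoff, equal to $1$ on $[z_1,C_0/4]$, supported in $\{|\arg z|\le\pi/4,\ 3z_1/4\le|z|\le C_0/2\}$, with $|\Delta\chi|\le C|z|^{-2}$. Then
\[
c_2\le\int\chi\,\Delta v=\int\tilde v\,\Delta\chi\le C\,C_3^\Theta\,\Theta\,\theta^\Theta,
\]
with $C_3$ independent of $\Theta$ and $\theta$. If $\theta\le1/(2C_3)$, this is false for large $\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

After passing to a subsequence we are in one of three cases.

\medskip
\textbf{Case (i). Circles of bounded $\sigma$-length.}
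Since $\ell\to\infty$, \eqref{slow} shows that the orbit stays in a chart, with $\sigma=O(1/\ell)$. If it were a roll, its wave number would be within $C\eps\sigma^2=O(1/(\eps L^2))$ of $k_+$ or $k_-$, contrary to \eqref{bad}. So it is a nonconstant periodic orbit of the return map, with $N$ turns, say.

Use \eqref{scaling} with $s=2\pi/(Nh)$, so that the step is $\tau=2\pi/N\to0$. The orbit converges to a $2\pi$-periodic solution $W$ of \eqref{E}, and the Evans function converges to that of $H_W$. By (S1), Hurwitz's theorem and Lemma \ref{unstable}(b), $W$ is a constant with $2W\le1$. The differences of consecutive points of the orbit, normalized in the maximum norm, converge to a nonzero $2\pi$-periodic solution of $\eta'''+2W\eta'=0$ with mean zero. Hence $W=\frac12$.

It remains to use the subcriticality of the Eckhaus bifurcation \cite{KZ,TB}. In the variable $\varphi'$, the operator $H_W$ is the linearization of $W_t=-\frac34(W''+W^2)''$. Write
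\[
W=\tfrac12+\beta+2\Re\big(\zeta e^{i\xi}+\zeta_2e^{2i\xi}+\cdots\big).
\]
On the center manifold of this equation, to leading order,
\[
\zeta_2=\tfrac13\zeta^2,\qquad \dot\zeta=\tfrac34\big(2\beta+\tfrac23|\zeta|^2\big)\zeta .
\]
So the nonconstant steady states near $\frac12$ have $\beta=-(\frac13+o(1))|\zeta|^2$ as $\zeta\to0$, and the three eigenvalues of $H_W$ near $0$ are $0$, $0$ and $(1+o(1))|\zeta|^2$.

We transfer this to the return map. There is a roll, converging to $W=\frac12$, at which the nontrivial multipliers are exactly $e^{\pm i\tau}$. Apply Lyapunov--Schmidt reduction about this roll to the difference equation for $N$-periodic sequences. The kernel consists of the constant direction along the rolls and the first harmonic, with coordinates $(\beta,\zeta)$. The inverse on a complement is uniformly bounded and converges to that of the limiting problem. Thus our orbit is a member of a family of sequences parametrized by $(\beta,\zeta)$, with $\zeta\ne0$ since it is not a roll. This family is uniformly smooth, is equivariant under $\zeta\mapsto e^{i\tau}\zeta$, and has Taylor coefficients converging to those of the limiting problem. As $N\ge5$, the solvability condition for the first harmonic again gives $\beta=-(\frac13+o(1))|\zeta|^2$.

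For each sequence in the family, form the product of the matrices \eqref{turn}, and let $\varsigma(\beta,\zeta)$ be the sum of the three zeros near $z=0$ of its Evans function. This is a uniformly smooth real function, invariant under $\zeta\mapsto e^{i\tau}\zeta$, whose Taylor coefficients converge. Also $\varsigma(0,0)=0$, because at the chosen roll there are three independent $N$-periodic solutions for $z=0$. Hence
\[
\varsigma=c'\beta+c''|\zeta|^2+O(\beta^2+|\zeta|^3),
\]
where $c',c''$ converge to their values for \eqref{E}. At our orbit, therefore, $\varsigma=(1+o(1))|\zeta|^2>0$. One of the zeros has positive real part, contrary to (S1).

\medskip
In the remaining cases the domain has $\sigma$-length tending to infinity, or is the line.

\medskip
\textbf{Case (ii). The number of cells of level $0$ is bounded.}
By \eqref{cellscale}, all cells then have level $0$ and $\sigma=(1+o(1))s_0$. We argue as for waves of long period in \cite{G}, at scale $s_0$. The nodes fall into finitely many groups of bounded diameter, separated by distances tending to infinity. By Lemma \ref{active}(a), the model at each group has essential spectrum in $(-\infty,0]$. By Lemma \ref{active}(b), it has a positive eigenvalue.

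Let $\cK$ be a closed disc in $\Re z>0$ about one such eigenvalue. Between the groups lie $R_1$-quiet intervals $B$ with $|B|\to\infty$. By \eqref{rankone}, each $\TT_B/e_B$ converges to a holomorphic matrix of rank one. Its two factors represent the solutions of the following model that decay at $-\infty$, and those of the preceding model that decay at $+\infty$. On the circle, $\det(T-I)$ is the alternating sum of the traces of the exterior powers of $T$. Divided by $\prod e_B$, it therefore converges to the product of the Evans functions of the models. On the line, the same holds for the Wronskian of the two planes of decaying solutions. The product has an isolated zero at the center of $\cK$. Hurwitz's theorem now contradicts (S1) or (S2).

\medskip
\textbf{Case (iii). The number of cells of level $0$ is infinite or tends to infinity.}
We verify the hypotheses of Proposition \ref{key}. The constant $C_1$ below does not depend on $\theta$.

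On the circle, let $I$ be the circle cut at a node, and $D=\det(T_I-I)$. Let $j$ maximize $\theta^jM_j$, so that $\theta^jM_j\ge M_0\to\infty$. We have $|D|\le C\|\TT_I\|_s$ for every $s$. At $s_0^4e^{\pm i\pi/6}$, Lemma \ref{dich} gives a uniform dichotomy on the universal cover, so $|D|\approx\|\TT_I\|_{s_0}$ there. Thus \eqref{H1}--\eqref{H3} hold with $E$ constant, and $D$ has no zeros by (S1).

On the line, suppose that at the ends $X_\pm$ of an interval $I$ we have, in the norm of scale $s_0$,
\be\label{ends}
\|\Pi(X_\pm,\Lambda)\|\le E_1\big(s_0^4/|\Lambda|\big)^{C}
\ee
for $|\arg\Lambda|\le2\pi/5$ and $16^{-j-1-1/\eps}s_0^4\le|\Lambda|\le2C_0s_0^4$, where $E_1\ge1$. Kato's equation $\partial_\Lambda\mathsf U=[\partial_\Lambda\Pi,\Pi]\mathsf U$ \cite[\S II.4.2]{K} transports the range and kernel of $\Pi$ holomorphically in $\Lambda$. Starting from unit vectors at $\Lambda=s_0^4$, it gives a nowhere vanishing $2$-vector $\omega_-$ spanning the unstable plane at $X_-$, and a nowhere vanishing $2$-form $\omega_+^*$ whose kernel is the stable plane at $X_+$. By Cauchy's estimate and Gronwall's inequality, the logarithms of their norms are $O(E_1^2(s_0^4/|\Lambda|)^{2C})$. Put
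\[
D=\langle\omega_+^*,\TT_I\,\omega_-\rangle .
\]
By (S2), $D$ has no zeros. It satisfies \eqref{H2} with $E=CE_1^2$ and a fixed $C_1$. It satisfies \eqref{H3}, because at $s_0^4e^{\pm i\pi/6}$ the dichotomy on $\RR$ is uniform by Lemma \ref{dich}. It remains to choose $I$ and $j$ so that \eqref{H1} and \eqref{ends} hold. Let $\bar M_i$ be the number of cells of level $i$ on the whole line.

If $\sup_i\theta^i\bar M_i=\infty$, use (S2), which gives \eqref{ends} with $E_1$ depending on $u$ but not on $I$. Choose $I$ so large that $\max_i\theta^iM_i\ge E/\eps$, and let $j$ attain this maximum.

If the supremum is finite, choose $j$ with $\theta^j\bar M_j$ at least half of it. Then $\theta^j\bar M_j\to\infty$. Every $\bar M_i$ is finite, so at each end of the line either there is an unbounded cell or $\sigma\to0$. In either event the orbit converges there to a hyperbolic or marginal roll. Along the crossings, $\Pi(X,\Lambda)$ then converges to the spectral projection of that roll, locally uniformly in $\Lambda$. By Lemma \ref{cell}(a), \eqref{ends} holds with a constant $E_1$ once $I$ is large enough. We also take $I$ large enough to meet all cells of level $j$, and then \eqref{H1} holds.

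Each case is contradictory, and Theorem \ref{main1} is proved. \qed

\section{Behavior of solutions of \eqref{SH} and \eqref{FHN}}

For \eqref{FHN} put $\mathcal G=b_0(c_0-\partial_x^2)^{-1}$, so that steady states have $v=\mathcal Gu$. For both equations, the steady states solve $\mathcal Mu=\mu u-u^3$, where $\mathcal M$ has the symbol
\[
\mathfrak m(k)=(1-k^2)^2\qquad\text{or}\qquad\mathfrak m(k)=d_0k^2+\frac{b_0}{c_0+k^2}-a_0 .
\]
In both cases $\mathfrak m\ge0$, with nondegenerate zeros at one pair $\pm k_c\ne0$. For \eqref{FHN}, the matrix $S(k,\mu)$ has determinant $(c_0+k^2)(\mathfrak m(k)-\mu)$. Its trace is negative for small $\mu$, since $a_0<b_0/c_0<c_0$. Thus (T1) and (T2) hold for both equations. The nonlinearity $-u^3$ enters in the same place as $\mu u$, so $\gamma$ is a positive multiple of $\alpha$, and (T3) holds.

\begin{lemma}\label{small}
The supremum of $|u|_{L^\infty}$ over all bounded steady states on $\RR$ tends to $0$ as $\mu\to0^+$.
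\end{lemma}

\begin{proof}
Let $\chi=\operatorname{sech}(\sqrt\mu(x-x_0))$. We claim that $\langle\mathcal Mu,\chi^2u\rangle\ge-C\mu\|\chi u\|^2$. For \eqref{SH}, with $\psi=\chi u$ and $g=\chi'/\chi$, the left side equals
\[
\|(1+\partial_x^2+g^2)\psi\|^2-\|2g\psi'+g'\psi\|^2,
\]
and $\|\psi'\|^2\le C(\|(1+\partial_x^2)\psi\|^2+\|\psi\|^2)$. For \eqref{FHN}, it differs from $\langle\mathcal M\psi,\psi\rangle\ge0$ by
\[
-d_0\int\chi'^2u^2+\frac12\iint\mathcal G(x-y)(\chi(x)-\chi(y))^2u(x)u(y)\,dx\,dy=O(\mu)\|\psi\|^2 .
\]
This proves the claim. Hence $\int\chi^2u^4\le C\mu\int\chi^2u^2$, and the Cauchy--Schwarz inequality gives $\int\chi^2u^4\le C\mu^{3/2}$ for every $x_0$. Finally, $u=(\mathcal M+1)^{-1}((1+\mu)u-u^3)$, and the kernel of $(\mathcal M+1)^{-1}$ is bounded and decays exponentially.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
We first show that every solution converges. Let
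\[
\mathcal E(u)=\tfrac12\langle(\mathcal M-\mu)u,u\rangle+\tfrac14\int u^4 .
\]
Equation \eqref{SH} is $u_t=-\mathcal E'(u)$; in this case put $\mathcal F=\mathcal E$ and $\phi=0$. For \eqref{FHN}, put $\phi=v-\mathcal Gu$, so that
\[
u_t=-\mathcal E'(u)-\phi,\qquad\phi_t=-(c_0-\partial_x^2)\phi-\mathcal Gu_t .
\]
As in \cite{CJM}, there is a Lyapunov functional, here $\mathcal F=\mathcal E(u)+\frac12\langle\mathcal G^{-1}\phi,\phi\rangle$. Indeed, since $b_0<c_0^2$,
\[
-\dot{\mathcal F}=\|u_t\|^2+2\langle\phi,u_t\rangle+b_0^{-1}\|(c_0-\partial_x^2)\phi\|^2\ge c\,g^2,\qquad g:=\|u_t\|+\|\phi\|_{H^2}.
\]
In both cases $\mathcal F$ is coercive. So orbits are global and precompact, and their limit points are steady states.

The functional $\mathcal E$ is analytic with Fredholm Hessian. The {\L}ojasiewicz--Simon inequality \cite{Si,C} therefore gives $|\mathcal E(u)-\mathcal E(u_\infty)|^{1-\vartheta}\le C\|\mathcal E'(u)\|$ near a critical point $u_\infty$, for some $\vartheta\in(0,\frac12]$. Near a limit point it follows that $(\mathcal F-\mathcal F_\infty)^{1-\vartheta}\le Cg$, and so $g\le-C\frac d{dt}(\mathcal F-\mathcal F_\infty)^\vartheta$. Thus, once the orbit is close enough to the limit point, it stays close, $\int g\,dt<\infty$, and it converges.

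If the limit is stable on the circle, it is a roll satisfying \eqref{band}, by Lemma \ref{small} and Theorem \ref{main1}(b). Otherwise, consider the time-one map $\mathcal S$, which is smooth on $H^m$ with compact derivative. An unstable steady state has a neighborhood in which all points whose forward orbit stays in the neighborhood lie on a $C^1$ center-stable manifold of finite positive codimension \cite{He}. Countably many such neighborhoods cover the unstable steady states. So the exceptional data lie in the preimages of countably many such manifolds under the maps $\mathcal S^l$, $l\ge0$.

By backward uniqueness for the adjoint linearized equation, $d\mathcal S^l$ has dense range. Hence $\mathcal S^l$ is transversal to every submanifold of finite codimension, and the preimages are $C^1$ submanifolds of positive codimension. Their union is meagre. Locally, each of them meets at most once every line parallel to a fixed transversal vector. For a nondegenerate Gaussian measure this vector may be taken in the Cameron--Martin space, which is dense. The conditional measures on such lines have no atoms, so the union is null.
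\end{proof}

\end{document}
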